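\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage,amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Ff}{\mathbf{F}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spl}{split}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ell}{Ell}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The probability that an abelian surface over a finite field splits}
\author{Claude}
\date{Autonomous unpublished manuscript}

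\begin{abstract}
We show that a random principally polarized abelian surface over
$\Ff_q$ is isogenous to a product of elliptic curves with probability
$c(q)q^{-1/2}+O(q^{-17/32+\eps})$, where $c(q)$ is an explicit Euler
product lying between $0.68$ and $0.85$. This holds unconditionally,
for all prime powers $q$. Achter and Howe had estimated this
probability up to powers of $\log q$. They conjectured that a general
abelian surface over a number field has about $\sqrt{z}/\log z$ primes
of split reduction up to $z$. We prove this, with an explicit constant,
for almost all Jacobians of curves of genus two over $\Qq$ with
coefficients in a box of size at least $z^{3/2+\eps}$. The proofs
combine an exact formula for the size of a split isogeny class with the
dual form of the large sieve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An abelian variety picked at random over a large finite field is
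expected to be simple. For families with large monodromy, this was
proved by Chavdarov~\cite{chavdarov}, and Kowalski's sieve for
Frobenius~\cite{k-frob} bounds the proportion of exceptions over
$\Ff_q$ by a small negative power of $q$. These arguments see Frobenius
only modulo small primes, and they do not reveal how many exceptions
there really are.
\par
The first case to consider is that of surfaces. Call an abelian surface
over $\Ff_q$ \emph{split} if it is isogenous over $\Ff_q$ to a product
of two elliptic curves. For a Jacobian, this means that the curve
covers an elliptic curve. Let $\spl(q)$ be the probability that a
principally polarized abelian surface over $\Ff_q$ is split, each
surface being weighted by the inverse of its number of automorphisms.
Achter and Howe~\cite{ah} proved that
\begin{equation}\label{eq-ah}
\frac{1}{(\log q)^{3}(\log\log q)^{4}}\ll \sqrt{q}\,\spl(q)\ll
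(\log q)^4(\log\log q)^2
\end{equation}
for large $q$, and they narrowed the gap under the Generalized Riemann
Hypothesis. To our knowledge, these were the best estimates available.
In particular, it was open whether $\spl(q)$ has order of magnitude
exactly $q^{-1/2}$. (The recent work of Ma and Yap~\cite{ma-yap}
determines the distribution of the \emph{trace} of Frobenius, which
does not detect splitting.)
\par
The exact order matters because of the corresponding question over
number fields. For an abelian surface $A/\Qq$, let $\pi_{\spl}(A,z)$ be
the number of primes $p\leq z$ at which $A$ has good and split
reduction. Achter and Howe conjectured that $\pi_{\spl}(A,z)$ grows
like $\sqrt{z}/\log z$ when $A$ is sufficiently general. This is an
analogue of the Lang--Trotter conjecture, and for a given $A$ the known
results are very far from it; see~\cite{wang} for upper bounds,
and~\cite{shankar-tang,sstt} for the existence of infinitely many
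geometrically split reductions. The Lang--Trotter conjecture is at
least known on average, by work of Fouvry and Murty~\cite{fm} and of
David and Pappalardi~\cite{dp}. The bounds~(\ref{eq-ah}) are not precise
enough to give such a statement for split reductions.
\par
\medskip
We obtain here an asymptotic formula for $\spl(q)$. To state it, put
$$
a_{\ell}=\frac{\ell^2}{(\ell+1)^2(\ell^2-1)(\ell^4-1)},\qquad
\bar{c}_{\ell}=1+\frac{\ell}{(\ell+1)(\ell^2-1)}+a_{\ell}
$$
for any prime $\ell$. For $\ell\nmid q$, let
\begin{equation}\label{eq-cl}
c_{\ell}(q)=\bar{c}_{\ell}+\Bigl(\frac{q}{\ell}\Bigr)a_{\ell}
\quad\text{if $\ell$ is odd},\qquad
c_2(q)=\bar{c}_2+\frac{1}{405\cdot 2^{13}}\times
\begin{cases}
-128&\text{if } q\equiv 3 \bmod 4,\\
127&\text{if } q\equiv 5\bmod 8,\\
129&\text{if } q\equiv 1\bmod 8.
\end{cases}
\end{equation}

\begin{theorem}\label{th-main}
For any prime power $q$ and any $\eps>0$, we have
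$$
\spl(q)=\frac{c(q)}{\sqrt{q}}+O(q^{-17/32+\eps}),\qquad\text{where}\qquad
c(q)=\frac{256}{45\pi^2}\prod_{\ell\nmid q}c_{\ell}(q),
$$
and the implied constant depends only on $\eps$.
\end{theorem}

One has $0.68<c(q)<0.85$ for all $q$, so all the logarithms
in~(\ref{eq-ah}) can be removed. The same formula gives the probability
that a curve of genus two over $\Ff_q$ covers an elliptic curve, since
Jacobians make up all but a proportion $O(1/q)$ of the surfaces. The
proof also describes the two factors of a typical split surface. They
do not follow independent Sato--Tate laws, but repel each other.

\begin{theorem}\label{th-traces}
Let $t_1$, $t_2$ be the traces of Frobenius of the two factors, taken
in random order, of a random split principally polarized abelian
surface over $\Ff_q$. As $q\to+\infty$, the pair
$(t_1/\sqrt{q},t_2/\sqrt{q})$ converges in law to the measure
$$
\frac{45}{2048}\,|x-y|\sqrt{4-x^2}\sqrt{4-y^2}\,dx\,dy
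\qquad\text{on } [-2,2]^2.
$$
\end{theorem}

We turn to curves over $\Qq$. Let $\mathcal{F}(T)$ be the set of
integral binary sextic forms $f$ with non-zero discriminant and
coefficients in $[-T,T]$, and let $J_f$ be the Jacobian of the curve
$y^2=f(x,1)$. The average of $c(p)$ over the primes is
$$
C=\frac{256}{45\pi^2}\prod_{\ell}\bar{c}_{\ell}=0.843\ldots
$$

\begin{theorem}\label{th-average}
For $3\leq z\leq T$ and any $\kappa>0$, we have
$$
\frac{1}{|\mathcal{F}(T)|}\sum_{f\in\mathcal{F}(T)}
\Bigl(\pi_{\spl}(J_f,z)-C\int_2^z\frac{du}{\sqrt{u}\log u}\Bigr)^2
\ll \frac{z}{(\log z)^{\kappa}}+\frac{z^{5/2}}{T},
$$
where the implied constant depends only on $\kappa$.
\end{theorem}

\begin{corollary}\label{cor-almost-all}
Fix $\eta$, $\eps$, $\kappa>0$, and let $3\leq z_0\leq T^{2/3-\eps}$.
All $f\in\mathcal{F}(T)$, apart from a proportion
$O((\log z_0)^{-\kappa})$, satisfy
$$
\Bigl|\pi_{\spl}(J_f,z)-2C\frac{\sqrt{z}}{\log z}\Bigr|\leq
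\eta\frac{\sqrt{z}}{\log z}\qquad\text{for every $z$ with }
z_0\leq z\leq T^{2/3-\eps}.
$$
\end{corollary}

This is the conjecture of Achter and Howe for almost all curves, in a
range of $z$ which grows with the size of the box. We do not prove the
conjecture for any individual surface.
\par
\medskip
Like~\cite{ah}, we start from the description of a split surface as two
elliptic curves glued along their $n$-torsion. It is recalled in
Section~\ref{sec-glue}. Most split surfaces have $n$ of size
$\sqrt{q}$, which is much too large for Frobenius to equidistribute
modulo $n$. In Section~\ref{sec-product}, we therefore fix the two
traces and sum over $n$ \emph{exactly}. When the two curves have
different CM fields, the result is $|t_1-t_2|$ times the two Sato--Tate
densities times an Euler product, in the spirit of Gekeler's
formula~\cite{gekeler} for elliptic curves. The point is that, once
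$|t_1-t_2|$ has been taken out, the Euler factors depend little on
congruences to large moduli. Section~\ref{sec-degenerate} disposes of
the other isogeny classes. In Section~\ref{sec-sum} we average the
Euler product. Averages of this kind were studied systematically by
David, Koukoulopoulos and Smith~\cite{dks}; we use the large sieve and
the Burgess bound to truncate ours. Section~\ref{sec-q} deduces
Theorem~\ref{th-average} by a second application of the large sieve.
The local integrals are evaluated in the Appendix.

\medskip
\textbf{Notation.} Throughout, $p$ is the characteristic of $\Ff_q$ and
$\ell$ is a prime. We write $v_{\ell}$ and $|\cdot|_{\ell}$ for the
$\ell$-adic valuation and absolute value, and give $\Zz_{\ell}$ measure
$1$. Implied constants may depend on $\eps$, whose value may change
from line to line, but never on $q$. We put $e(x)=e^{2i\pi x}$.
\par
Varieties, morphisms and isogenies are defined over $\Ff_q$, and a
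\emph{surface} is a principally polarized abelian surface. The
\emph{mass} of a set of isomorphism classes is the sum of $1/|\Aut|$
over this set. The mass of all surfaces is $q^3+q^2$, of which $q^3$
comes from Jacobians of smooth curves.
\par
We put $P_t=X^2-tX+q$, $\Delta_t=t^2-4q$ and
$K_t=\Qq(\sqrt{\Delta_t})$. The set of traces of ordinary elliptic
curves is
$$
\Tc=\{t\in\Zz\,\mid\, t^2<4q,\ p\nmid t\}.
$$
A \emph{discriminant} is an integer $D\equiv 0,1\bmod 4$, and $\chi_D$
is its Kronecker symbol.

\section{Gluing two elliptic curves}\label{sec-glue}

We first recall some classical facts; see~\cite{waterhouse,schoof}. Let
$E$ be an elliptic curve with Frobenius $F$ of trace $t$, and assume
that
\begin{equation}\label{eq-comm}
t\in\Tc,\qquad\text{or}\qquad q=p\geq 5\text{ and } t=0.
\end{equation}
Then $\End(E)$ is an order in $K_t$, and we call
$b(E)=[\End(E):\Zz[F]]$ the \emph{index} of $E$. The indices which
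occur are the integers $b\geq 1$ for which $\Delta_t/b^2$ is a
discriminant, and they are prime to $p$. For $\ell\neq p$, Frobenius
acts as a scalar on $E[\ell^{\beta}]$ if and only if
$\ell^{\beta}\mid b(E)$. The class group of discriminant $\Delta_t/b^2$
acts simply transitively on the set $\Ell(t,b)$ of curves with trace
$t$ and index $b$, an ideal $\mathfrak{a}$ sending $E$ to
$E/E[\mathfrak{a}]$. By the class number formula, the mass of
$\Ell(t,b)$ is therefore
\begin{equation}\label{eq-class}
\frac{\sqrt{|\Delta_t|}}{2\pi b}L(1,\chi_{\Delta_t/b^2})\ll
\frac{q^{1/2+\eps}}{b}.
\end{equation}
\par
An isomorphism of group schemes $\psi\,:\,E_1[n]\to E_2[n]$ has
\emph{multiplier} $u\in(\Zz/n\Zz)^{\times}$ if it raises the Weil
pairing to the power $u$. Let $I_n^u(E_1,E_2)$ be the number of these.
For distinct traces $t_1$, $t_2$ of elliptic curves, let $M(t_1,t_2)$
be the mass of the surfaces with Weil polynomial $P_{t_1}P_{t_2}$. The
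next lemma is due to Frey and Kani~\cite{frey-kani,kani}; see
also~\cite{ah}.

\begin{lemma}\label{lm-glue}
\emph{(1)} Let $(A,\lambda)$ be a surface and $E_1\subset A$ an
elliptic curve on which $\lambda$ induces $n$ times the principal
polarization. Let $E_2$ be the orthogonal complement of $E_1$. Then $A$
is the quotient of $E_1\times E_2$ by the graph of an isomorphism
$\psi\,:\,E_1[n]\to E_2[n]$ with multiplier $-1$, and $\lambda$ pulls
back to $n$ times the product polarization. Conversely, any such
$(E_1,E_2,n,\psi)$ arises from a unique surface.
\par
\emph{(2)} For $t_1\neq t_2$, we have
$$
M(t_1,t_2)=\sum_{E_1,E_2}\frac{1}{|\Aut E_1|\,|\Aut E_2|}
\sum_{n\geq 1}I_n^{-1}(E_1,E_2),
$$
where $E_i$ runs over the elliptic curves with trace $t_i$.
\end{lemma}

\begin{proof}
The pull-back of $\lambda$ to $E_1\times E_2$ is a product
$n_1\times n_2$. Comparing degrees, the kernel of $E_1\times E_2\to A$
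has order $n_1n_2$. It embeds in both $E_1[n_1]$ and $E_2[n_2]$, so
$n_1=n_2=n$ and it is the graph of an isomorphism $\psi$. The
polarization $n\times n$ descends to the quotient by a graph exactly
when the graph is isotropic~\cite[\S 23]{mumford}, that is, when the
multiplier is $-1$. This gives (1).
\par
If $t_1\neq t_2$, then $A$ contains exactly one elliptic curve of each
trace. Isomorphisms of surfaces thus correspond to isomorphisms of
quadruples $(E_1,E_2,n,\psi)$, and (2) is the orbit-stabilizer formula
for $\Aut E_1\times\Aut E_2$ acting on the maps $\psi$.
\end{proof}

To use this, we must know when two torsion subgroups are isomorphic.
Away from $p$, this is a question about matrices.
\par
Let $\ell\neq p$ and $t\in\Zz_{\ell}$. We say that $\beta\geq 0$ is
\emph{admissible} for $t$ if, for some $a\in\Zz_{\ell}$, the polynomial
\begin{equation}\label{eq-rescaled}
\ell^{-2\beta}P_t(a+\ell^{\beta}X)=
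X^2+\frac{2a-t}{\ell^{\beta}}X+\frac{a^2-ta+q}{\ell^{2\beta}}
\end{equation}
has coefficients in $\Zz_{\ell}$. Equivalently,
$\Delta_t/\ell^{2\beta}$ lies in $\Zz_{\ell}$, and is congruent to $0$
or $1$ modulo $4$ if $\ell=2$. In that case, we let $\chi_{\beta}(t)$
be the Kronecker symbol of $\Delta_t/\ell^{2\beta}$ at $\ell$, so
that~(\ref{eq-rescaled}) has $1+\chi_{\beta}(t)$ roots in $\Ff_{\ell}$.
We see from~(\ref{eq-rescaled}) that admissibility depends only on $t$
modulo $\ell^{2\beta}$, and $\chi_{\beta}(t)$ only on $t$ modulo
$\ell^{2\beta+1}$.
\par
The \emph{depth} of $\gamma\in M_2(\Zz_{\ell})$ is the supremum of the
$\beta$ such that $\gamma$ is scalar modulo $\ell^{\beta}$.

\begin{lemma}\label{lm-conj}
Let $\ell\neq p$ and $k\geq 1$. Let $\gamma_1$,
$\gamma_2\in M_2(\Zz_{\ell})$ have determinant $q$, traces $t_1$, $t_2$
and depths $\beta_1$, $\beta_2$. Put $\beta=\min(\beta_1,k)$. Then
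$\gamma_1$ and $\gamma_2$ are conjugate in $GL(2,\Zz/\ell^k\Zz)$ if and
only if
\begin{equation}\label{eq-conj}
\min(\beta_2,k)=\beta\qquad\text{and}\qquad
t_1\equiv t_2\bmod \ell^{k+\beta}.
\end{equation}
The centralizer of $\gamma_1$ in this group has order
$$
\varphi(\ell^k)\,\ell^{k+2\beta}\times
\begin{cases}
1-\chi_{\beta}(t_1)\ell^{-1}&\text{if }\beta<k,\\
1-\ell^{-2}&\text{if }\beta=k,
\end{cases}
$$
and at most $6\ell^{k+2\beta}$ of its elements have determinant $1$.
\end{lemma}

\begin{proof}
Write $\gamma_1=a+\ell^{\beta}\omega_1$ with $a\in\Zz_{\ell}$ and
$\omega_1\in M_2(\Zz_{\ell})$, and put
$\omega_2=\ell^{-\beta}(\gamma_2-a)$. The characteristic polynomial of
$\omega_i$ is~(\ref{eq-rescaled}) with $t=t_i$.
\par
If the matrices are conjugate, we may assume that they are congruent
modulo $\ell^k$. The first condition is then clear, and so is the
second when $\beta=0$. When $\beta\geq 1$, the number $a$ is a unit,
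and $\omega_1\equiv\omega_2\bmod\ell^{k-\beta}$ gives
$$
a(t_2-t_1)=\ell^{2\beta}(\det\omega_1-\det\omega_2)\equiv 0
\bmod \ell^{k+\beta}.
$$
\par
Conversely, assume~(\ref{eq-conj}). The characteristic polynomial of
$\omega_2$ is then integral, and congruent to that of $\omega_1$ modulo
$\ell^{k-\beta}$. Since $\beta_2\geq\beta$, the matrix $\omega_2$ is the
sum of an integral matrix and a scalar. This scalar is a difference of
integral eigenvalues, so $\omega_2\in M_2(\Zz_{\ell})$. If $\beta=k$,
we are done. Otherwise neither $\omega_i$ is scalar modulo $\ell$. Each
is then conjugate to its companion matrix, so they are conjugate to one
another modulo $\ell^{k-\beta}$, as required.
\par
If $\beta=k$, the centralizer is the whole group. Otherwise it is the
preimage of the unit group of $(\Zz/\ell^{k-\beta}\Zz)[\omega_1]$, and
has order
$$
\ell^{4\beta}\cdot\ell^{2(k-\beta)}(1-\ell^{-1})
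(1-\chi_{\beta}(t_1)\ell^{-1}).
$$
Finally, the centralizer contains the scalars, so its image under the
determinant has index at most $4$.
\end{proof}

\begin{lemma}\label{lm-p}
Let $E_1$, $E_2$ be ordinary, with traces $t_1$, $t_2$. Then $E_1[p^k]$
and $E_2[p^k]$ are isomorphic if and only if $t_1\equiv t_2\bmod p^k$.
In that case, every isomorphism has a multiplier, and each multiplier
occurs $\varphi(p^k)$ times.
\end{lemma}

\begin{proof}
The group scheme $E_i[p^k]$ is canonically the product of a cyclic
\'etale group and a connected group, which the Weil pairing identifies
with the Cartier dual of the first. Frobenius acts on the \'etale part
by the unit root $u_i\in\Zz_p^{\times}$ of $P_{t_i}$. The first claim
follows from $t_1-t_2=(u_1-u_2)(1-q/(u_1u_2))$. An isomorphism consists
of an isomorphism of the \'etale parts and one of the connected parts.
Given the first, the second is $u$ times its inverse dual for a unique
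$u\in(\Zz/p^k\Zz)^{\times}$, and $u$ is the multiplier.
\end{proof}

We note a consequence for later use. Let $E_1$ satisfy~(\ref{eq-comm})
and have index $b$, let $E_2$ be any elliptic curve, and assume that
$p\nmid n$ if $E_1$ is supersingular. Observe that if $p\mid n$ and
$E_1[n]\simeq E_2[n]$, then $E_2$ is ordinary too. Applying the two
lemmas to each prime dividing $n$, we get
\begin{equation}\label{eq-crude}
I_n^{-1}(E_1,E_2)\ll n^{1+\eps}(n,b)^2,\qquad\text{and}\qquad
I_n^{-1}(E_1,E_2)=0\ \text{ unless }\ n\cdot(n,b)\mid t_1-t_2.
\end{equation}

\section{A product formula}\label{sec-product}

For $\ell\neq p$ and $t\in\Zz_{\ell}$, put
$$
h_{\beta}(t)=
\begin{cases}
\ell^{-\beta}(1-\chi_{\beta}(t)\ell^{-1})^{-1}&
\text{if $\beta$ is admissible for $t$},\\
0&\text{otherwise},
\end{cases}
\qquad\qquad H_k(t)=\sum_{\beta\geq k}h_{\beta}(t).
$$
For $t_1\neq t_2$ in $\Zz_{\ell}$, with $v=v_{\ell}(t_1-t_2)$, define
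\begin{multline}\label{eq-w}
w_{\ell}(t_1,t_2)=\ell^{-v}H_0(t_1)H_0(t_2)
+(1-\ell^{-2})\sum_{1\leq k\leq v/2}\ell^{3k-v}H_k(t_1)H_k(t_2)\\
+\sum_{\substack{0\leq\beta\leq j\\ j+\beta<v}}
\ell^{\beta-j}h_{\beta}(t_1).
\end{multline}
At the prime $p$, put $w_p(t_1,t_2)=(1-1/p)^{-2}$ if $p\nmid t_1t_2$,
and $w_p(t_1,t_2)=0$ otherwise.

\begin{proposition}\label{pr-product}
If $t_1$, $t_2\in\Tc$ and $K_{t_1}\neq K_{t_2}$, then
$$
M(t_1,t_2)=\frac{|t_1-t_2|\sqrt{\Delta_{t_1}\Delta_{t_2}}}{4\pi^2}
\prod_{\ell}w_{\ell}(t_1,t_2),
$$
the primes being taken in increasing order.
\end{proposition}

The only part of Lemma~\ref{lm-glue} which is not determined by the
traces and the indices is the condition on the multiplier. The
assumption on the fields serves to remove it.

\begin{lemma}\label{lm-mult}
Let $t_1$, $t_2$ be as in the proposition, and fix $b_1$, $b_2$ and
$n$. Then
$$
S(u)=\sum_{E_1\in\Ell(t_1,b_1)}\ \sum_{E_2\in\Ell(t_2,b_2)}
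I_n^u(E_1,E_2)
$$
does not depend on $u\in(\Zz/n\Zz)^{\times}$.
\end{lemma}

\begin{proof}
Let $r\nmid np\Delta_{t_i}$ be a prime which splits in $K_{t_i}$, and
let $\mathfrak{r}$ be an ideal of norm $r$. The map
$E\mapsto E/E[\mathfrak{r}]$ permutes $\Ell(t_i,b_i)$, and the quotient
isogeny induces an isomorphism with multiplier $r$ on the $n$-torsion.
Hence $S(ru)=S(u)$. By Dirichlet's theorem, the classes of these primes
$r$ fill the subgroup of $(\Zz/n\Zz)^{\times}$ which fixes
$K_{t_i}\cap\Qq(e(1/n))$. Since $K_{t_1}\cap K_{t_2}=\Qq$, the
subgroups obtained for $i=1$ and $i=2$ generate
$(\Zz/n\Zz)^{\times}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr-product}]
The order of $\Aut E$ is constant on $\Ell(t,b)$. So by
Lemma~\ref{lm-mult}, we may replace $I_n^{-1}(E_1,E_2)$ in
Lemma~\ref{lm-glue} by the total number of isomorphisms
$E_1[n]\to E_2[n]$, divided by $\varphi(n)$. This quantity is
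multiplicative in $n$. Its value at $\ell^k$ is given by
Lemmas~\ref{lm-conj} and~\ref{lm-p} in terms of the traces and of
$\beta_i=v_{\ell}(b(E_i))$. Moreover, by~(\ref{eq-class}), the mass of
$\Ell(t,b)$ is
$$
\frac{\sqrt{|\Delta_t|}}{2\pi}\Bigl(1-\frac{1}{p}\Bigr)^{-1}
\prod_{\ell\neq p}h_{v_{\ell}(b)}(t).
$$
The finite sum over $b_1$, $b_2$ and $n$ is therefore equal to
$\sqrt{\Delta_{t_1}\Delta_{t_2}}/(4\pi^2)$ times a product of local
sums over $\beta_1$, $\beta_2$ and $k$. It is enough to check that the
local sum at $\ell$ is $\ell^vw_{\ell}(t_1,t_2)$, where
$v=v_{\ell}(t_1-t_2)$.
\par
At $p$, this follows from $\sum_{k\leq v}\varphi(p^k)=p^v$. Let
$\ell\neq p$. The terms with $k=0$ give $H_0(t_1)H_0(t_2)$. For
$k\geq 1$, the terms with $\beta_1\geq k$ require $\beta_2\geq k$ and
$2k\leq v$, and they give $\ell^{3k}(1-\ell^{-2})H_k(t_1)H_k(t_2)$. The
remaining terms have $\beta_1=\beta_2=\beta<k\leq v-\beta$. Then
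$v\geq 2\beta+1$, so $h_{\beta}(t_2)=h_{\beta}(t_1)$, and such a term is
$$
h_{\beta}(t_1)^2\,\ell^{k+2\beta}(1-\chi_{\beta}(t_1)\ell^{-1})
=\ell^{k+\beta}h_{\beta}(t_1).
$$
Putting $j=v-k$, we obtain $\ell^v$ times the last sum in~(\ref{eq-w}).
\end{proof}

\section{Degenerate isogeny classes}\label{sec-degenerate}

We now show that Proposition~\ref{pr-product} accounts for nearly all
split surfaces. The cases of a supersingular or repeated factor were
already treated by Achter and Howe~\cite{ah}, and the arguments below
follow the same lines. We include them for completeness.

\begin{proposition}\label{pr-degenerate}
The split surfaces which are not isogenous to a product of two ordinary
elliptic curves with different CM fields have mass $O(q^{2+\eps})$.
\end{proposition}

\begin{proof}
We may assume that $q$ is large. There are three cases.
\par
(1) \emph{The traces are distinct and $t_1\in\Tc$.} For given curves
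$E_1$ and $E_2$, we have by~(\ref{eq-crude})
$$
\sum_{n\geq 1}I_n^{-1}(E_1,E_2)\ll q^{1/2+\eps}\,b(E_1),
$$
because there are $O(q^{\eps})$ relevant values of $n$, and each
satisfies $n\cdot(n,b(E_1))\leq 4\sqrt{q}$. By~(\ref{eq-class}), the sum
of this over all $E_1$ with trace $t_1$ is $O(q^{1+\eps})$. As there
are $O(\sqrt{q})$ values of $t_1$, it suffices to show that, for each
of them, only $O(q^{1/2+\eps})$ curves $E_2$ are supersingular or have
CM field $K_{t_1}$.
\par
The number of supersingular curves is $O(q^{1/2+\eps})$
by~(\ref{eq-class}) if $q=p$, and it is $O(p)=O(\sqrt{q})$ otherwise.
An ordinary trace $t_2$ with $K_{t_2}=K_{t_1}$ is the trace of an
integer of $K_{t_1}$ of norm $q$. There are $O(\log q)$ such integers,
and~(\ref{eq-class}) applies again.
\par
(2) \emph{Both traces are equal to some $t$
satisfying~\emph{(\ref{eq-comm})}.} Fix $E_0\in\Ell(t,1)$, and let
$(A,\lambda)$ be a surface isogenous to $E_0^2$. For $\alpha$ in the
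lattice $\Lambda=\Hom(E_0,A)$ of rank $4$, write $\alpha^*\lambda$ as
$Q(\alpha)$ times the principal polarization. Then $Q$ is a positive
definite quadratic form. We claim that the bilinear form
$Q(\alpha+\alpha')-Q(\alpha)-Q(\alpha')$ has determinant $\Delta_t^2$.
\par
We check this at each prime, using Tate's theorems~\cite{wm}. For
$\ell\neq p$, the module $T_{\ell}E_0$ has a basis $(x_0,Fx_0)$, and
$\alpha\mapsto x=\alpha(x_0)$ identifies $\Lambda\otimes\Zz_{\ell}$
with $T_{\ell}A$. In terms of Weil pairings, we have
$Q(\alpha)\langle x_0,Fx_0\rangle=\langle x,Fx\rangle$. Up to a unit,
the bilinear form is thus $\langle x,(2F-t)y\rangle$, and $2F-t$ has
determinant $\Delta_t^2$. At $p$, we have
$A[p^{\infty}]\simeq E_0[p^{\infty}]^2$. Indeed, if $t\in\Tc$, then $F$
is a scalar on the \'etale part and the connected part is its dual; and
if $q=p$ and $t=0$, the Dieudonn\'e modules are free over the discrete
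valuation ring $\Zz_p[F]$. So our form on $\Lambda\otimes\Zz_p$ is the
trace of a unimodular hermitian form of rank $2$ over $\Zz_p[F]$. Its
determinant is $\Delta_t^2$ up to a unit, and the claim follows.
\par
By Minkowski's theorem, there is $\alpha\neq 0$ with
$Q(\alpha)\ll\sqrt{q}$. Let $E_1$ be its image and $d$ the degree of
$E_0\to E_1$. Then $A$ arises from a quadruple $(E_1,E_2,n,\psi)$ as in
Lemma~\ref{lm-glue}, with $dn=Q(\alpha)\ll\sqrt{q}$. In particular,
$p\nmid n$ if $q=p$. Given $d$, there are $O(d^{1+\eps})$ subgroups of
order $d$ in $E_0$, hence at most as many choices of $E_1$. We have
$b(E_1)\mid d$, since $d\End(E_1)\subset\End(E_0)$. Thus
$g=(n,b(E_1))$ divides $(n,d)$. It also divides $b(E_2)$ by
Lemma~\ref{lm-conj}, so there are $O(q^{1/2+\eps}/g)$ choices of $E_2$,
and then $O(n^{1+\eps}g^2)$ choices of $\psi$. The number of surfaces
is therefore
$$
\ll q^{1/2+\eps}\sum_{dn\ll\sqrt{q}}dn\cdot(d,n)\ll q^{3/2+\eps}.
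$$
It remains to sum over $t$.
\par
(3) \emph{Both factors are supersingular and $q\geq p^2$.} Each
$\Ff_q$-point of the coarse moduli space accounts for mass $1$.
By~\cite{ko} and the class number formulas of~\cite{hi}, the
supersingular locus is geometrically a union of $O(p^2)$ rational
curves. It contains $O(p^3)$ superspecial points, and any other point
has a single preimage in the normalization. The locus thus has
$O(p^2q+p^3)=O(q^2)$ points over $\Ff_q$.
\end{proof}

\section{Summing over the traces}\label{sec-sum}

Theorems~\ref{th-main} and~\ref{th-traces} will both follow from the
next statement.

\begin{proposition}\label{pr-sum}
Let $\Phi$ be a Lipschitz function on $[-2,2]^2$. Put
$$
\Psi(x,y)=\frac{1}{4\pi^2}\Phi(x,y)|x-y|\sqrt{4-x^2}\sqrt{4-y^2}
$$
on this square, and $\Psi=0$ elsewhere. Then
$$
\sum_{\substack{t_1,t_2\in\Tc\\ K_{t_1}\neq K_{t_2}}}
\Phi\Bigl(\frac{t_1}{\sqrt{q}},\frac{t_2}{\sqrt{q}}\Bigr)M(t_1,t_2)
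=q^{5/2}\Bigl(\int_{\Rr^2}\Psi\Bigr)\prod_{\ell\neq p}c_{\ell}(q)
+O(q^{5/2-1/32+\eps}),
$$
where the implied constant depends only on $\Phi$ and $\eps$.
\end{proposition}

In this section, the variables $m$, $m_1$, $m_2$ and $d$ run over
positive integers \emph{prime to $p$}, and we put $Y=q^{1/16}$. For
distinct integers $t_1$, $t_2$ with $t_i^2<4q$, we write
\begin{equation}\label{eq-llr}
\prod_{\ell\neq p}w_{\ell}(t_1,t_2)=L(t_1)L(t_2)R(t_1,t_2),
\end{equation}
where
$$
L(t)=\sum_{m}\frac{\chi_{\Delta_t}(m)}{m},\qquad
R=\prod_{\ell\neq p}r_{\ell},\qquad
r_{\ell}(t_1,t_2)=\frac{w_{\ell}(t_1,t_2)}{h_0(t_1)h_0(t_2)}.
$$
We will approximate each factor by a short sum of periodic functions.
Note that $\chi_{\Delta_t}(\ell)=\chi_0(t)$ depends only on $t$ modulo
$\ell$. Each element of $\Ff_{\ell}^{\times}$ is a root of $P_t$ for
exactly one $t$ modulo $\ell$, so
\begin{equation}\label{eq-mean-chi}
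\sum_{t\bmod\ell}\chi_{\Delta_t}(\ell)=-1\qquad\text{for }\ell\neq p.
\end{equation}

\begin{lemma}\label{lm-l}
Let $L_Y(t)$ be the part of the series $L(t)$ with $m\leq Y$. Then
$$
\sum_{t^2<4q}|L(t)-L_Y(t)|^2\ll q^{7/16+\eps}.
$$
\end{lemma}

\begin{proof}
For a non-principal character $\chi$ modulo $D$,
Burgess~\cite{burgess} proved that
$\sum_{n\leq x}\chi(n)\ll x^{1/2}D^{3/16+\eps}$. The same bound holds
after removing the multiples of $p$. By partial summation, the terms
with $m>q^{7/16}$ contribute $O(q^{-1/32+\eps})$ to each $L(t)$, which
is acceptable.
\par
The other terms form $O(\log q)$ blocks
$$
S(t)=\sum_{N<m\leq N'}\frac{\chi_{\Delta_t}(m)}{m},\qquad
Y\leq N\leq q^{7/16},\quad N'\leq 2N.
$$
As a function of $t\in\Zz$, such a block is a sum
$\sum_{\xi}s_{\xi}e(\xi t)$ over fractions $\xi\in\Qq/\Zz$ with
denominator at most $2N$. The large sieve
inequality~\cite[Th.~7.7]{ik}, in its dual form, gives
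$$
\sum_{t^2<4q}|S(t)|^2\ll(\sqrt{q}+N^2)\sum_{\xi}|s_{\xi}|^2.
$$
The last sum is the mean of $|S|^2$ over a full period. Let $n$ be
prime to $p$, and write $n=sk^2$ with $s$ squarefree.
By~(\ref{eq-mean-chi}) and the Chinese Remainder Theorem, the mean of
$\chi_{\Delta_t}(n)$ has absolute value at most $1/s$. Expanding the
square, we get
$$
\sum_{\xi}|s_{\xi}|^2\ll N^{-2+\eps}\sum_{sk^2\leq 4N^2}\frac{1}{s}
\ll N^{-1+\eps}.
$$
Since $\sqrt{q}/N+N\ll q^{7/16}$, the lemma follows.
\end{proof}

\begin{lemma}\label{lm-r}
For $\ell\neq p$, we have $r_{\ell}=1+\sum_{j\geq 1}r_{\ell,j}$, where
$r_{\ell,j}(t_1,t_2)$ depends only on $(t_1,t_2)$ modulo $\ell^{3j}$,
vanishes unless $\ell\mid(t_1-t_2)\Delta_{t_1}\Delta_{t_2}$, and
satisfies $r_{\ell,j}\ll j^3\ell^{-j}$ with an absolute constant.
\end{lemma}

\begin{proof}
Expand the functions $H_k$ in~(\ref{eq-w}), and split the first two
parts according to the value $i$ of $v$. This writes $w_{\ell}$ as a
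sum of the following functions, to each of which we assign a weight
$j$:
\begin{align*}
&\ell^{-i}h_{\beta_1}(t_1)h_{\beta_2}(t_2)\mathbf{1}_{v=i},
&& j=i+\beta_1+\beta_2;\\
&(1-\ell^{-2})\ell^{3k-i}h_{\beta_1}(t_1)h_{\beta_2}(t_2)\mathbf{1}_{v=i},
&& j=k+(i-2k)+(\beta_1-k)+(\beta_2-k);\\
&\ell^{\beta-j}h_{\beta}(t_1)\mathbf{1}_{v>j+\beta},
&& j\geq\beta.
\end{align*}
In the second line, $k\geq 1$ and the three brackets are non-negative.
There are $O((j+1)^3)$ functions of weight $j$, each bounded by
$4\ell^{-j}$. In all cases the indices $\beta$, $\beta_1$, $\beta_2$
are at most $j$, and $i\leq 2j$. Hence these functions are periodic
modulo $\ell^{2j+1}$. Those with $j\geq 1$ vanish unless $v\geq 1$ or
$\ell\mid\Delta_{t_1}\Delta_{t_2}$.
\par
Now divide by $h_0(t_1)h_0(t_2)$, which is periodic modulo $\ell$ and
at least $4/9$. The two functions of weight $0$ give
$1-\chi_0(t_2)\ell^{-1}\mathbf{1}_{v>0}$. We include the second term of
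this expression in $r_{\ell,1}$, and collect the other functions by
weight.
\end{proof}

Put $R_d=\prod_{\ell^j\| d}r_{\ell,j}$, so that $R=\sum_dR_d$ and
$R_d\ll d^{-1+\eps}$. If $t_1\neq t_2$ and $t_i^2<4q$, then
$R_d(t_1,t_2)$ vanishes unless all the prime factors of $d$ divide the
non-zero integer $D=(t_1-t_2)\Delta_{t_1}\Delta_{t_2}\ll q^3$. It
follows that
\begin{equation}\label{eq-r-tail}
\sum_{d>Y}|R_d(t_1,t_2)|\ll Y^{-1+2\eps}
\prod_{\ell\mid D}(1-\ell^{-\eps})^{-1}\ll Y^{-1}q^{\eps}.
\end{equation}
In particular, $R\ll q^{\eps}$. We also have $L(t)$, $L_Y(t)\ll\log q$.

\begin{proof}[Proof of Proposition~\ref{pr-sum}]
By Proposition~\ref{pr-product} and~(\ref{eq-llr}), the general term of
the sum is
$$
q^{3/2}\,\Psi\Bigl(\frac{t_1}{\sqrt{q}},\frac{t_2}{\sqrt{q}}\Bigr)
w_p(t_1,t_2)L(t_1)L(t_2)R(t_1,t_2)\ll q^{3/2+\eps}.
$$
We saw in Section~\ref{sec-degenerate} that only $O(\sqrt{q}\log q)$
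pairs in $\Tc^2$ have $K_{t_1}=K_{t_2}$. So, with an error
$O(q^{2+\eps})$, we may sum this expression over all $t_1\neq t_2$ with
$t_i^2<4q$.
\par
Let $\theta=w_p$ if $p\leq Y$, and $\theta=1$ otherwise. In the second
case, we have $w_p=1+O(1/Y)$ for all but $O(q/Y)$ pairs, so we may
replace $w_p$ by $\theta$. Next we truncate $L(t_1)$, $L(t_2)$ and $R$
at $Y$, using Lemma~\ref{lm-l} with Cauchy's inequality,
and~(\ref{eq-r-tail}). Up to $O(q^{5/2-1/32+\eps})$, our sum becomes
\begin{equation}\label{eq-truncated}
q^{3/2}\sum_{m_1,m_2,d\leq Y}\ \sum_{(t_1,t_2)\in\Zz^2}
\Psi\Bigl(\frac{t_1}{\sqrt{q}},\frac{t_2}{\sqrt{q}}\Bigr)
\theta(t_1,t_2)\,U_{m_1,m_2,d}(t_1,t_2),
\end{equation}
where
$$
U_{m_1,m_2,d}(t_1,t_2)=
\frac{\chi_{\Delta_{t_1}}(m_1)\chi_{\Delta_{t_2}}(m_2)}{m_1m_2}
R_d(t_1,t_2)\ll (m_1m_2d)^{-1+\eps}.
$$
We have dropped the conditions on $(t_1,t_2)$, because $\Psi$ vanishes
where they fail.
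\par
Let $\mu(m_1,m_2,d)$ be the mean of the periodic function
$U_{m_1,m_2,d}$. The function $\theta U_{m_1,m_2,d}$ has the same mean,
and has a period at most $Y^6=q^{3/8}$. Since $\Psi$ is compactly
supported and H\"older continuous with exponent $1/2$, cutting $\Zz^2$
into period squares shows that the inner sum in~(\ref{eq-truncated}) is
$$
q\,\mu(m_1,m_2,d)\int_{\Rr^2}\Psi+
O\bigl(q^{1-1/16}(m_1m_2d)^{-1+\eps}\bigr).
$$
The sum of these error terms is acceptable.
\par
It remains to complete the sum of the $\mu(m_1,m_2,d)$. By the Chinese
Remainder Theorem, $\mu$ is multiplicative. If $m_1m_2d=\ell^s$, then
$\mu\ll s^3\ell^{-s}$. For $s=1$ we have the better bound
$\mu\ll\ell^{-2}$, by~(\ref{eq-mean-chi}) and because the support of
$r_{\ell,1}$ has density $O(1/\ell)$. The Euler product then shows that
$$
\sum_{m_1,m_2,d}|\mu(m_1,m_2,d)|(m_1m_2d)^{1/2-\eps}\ll 1.
$$
The expansion of $w_{\ell}=h_0(t_1)h_0(t_2)r_{\ell}$ converges
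uniformly on $\Zz_{\ell}^2$ minus the diagonal, so we conclude that
$$
\sum_{m_1,m_2,d\leq Y}\mu(m_1,m_2,d)=
\prod_{\ell\neq p}\int_{\Zz_{\ell}^2}w_{\ell}+O(Y^{-1/2+\eps}).
$$
The integral is $c_{\ell}(q)$ by Proposition~\ref{pr-local} in the
Appendix.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th-main} and~\ref{th-traces}]
Let $\sigma(x)=\sqrt{4-x^2}$. A primitive of $x\sigma(x)$ is
$-\sigma(x)^3/3$. Using symmetry, and then integrating by parts, we
find
$$
\iint|x-y|\sigma(x)\sigma(y)\,dx\,dy
=4\int_{-2}^2x\sigma(x)\int_{-2}^x\sigma(y)\,dy\,dx
=\frac{4}{3}\int_{-2}^2(4-x^2)^2dx=\frac{2048}{45}.
$$
Thus $\int\Psi=512/(45\pi^2)$ for $\Phi=1$. Each isogeny class occurs
twice in Proposition~\ref{pr-sum}. With
Proposition~\ref{pr-degenerate}, it follows that the split surfaces
have mass
$$
c(q)q^{5/2}+O(q^{5/2-1/32+\eps}).
$$
Dividing by $q^3+q^2$ gives Theorem~\ref{th-main}. Since $c(q)\gg 1$,
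the case of a general $\Phi$ gives Theorem~\ref{th-traces}.
\end{proof}

\section{Reductions of curves over the rationals}\label{sec-q}

To pass from one prime to many, we use the ``dual'' sieve inequality,
which goes back to R\'enyi; see~\cite[\S 3]{k-principle} for its
general form. The usual large sieve constant in several variables is
tailored to $T\geq z^2$. As our moduli are prime, a direct estimate
allows a smaller box.

\begin{lemma}\label{lm-dual}
Let $2\leq z\leq T$. For each prime $p\leq z$, let
$\Omega_p\subset\Ff_p^7$ have density $\nu_p$. For $f\in\Zz^7$, let
$N(f)$ be the number of $p\leq z$ such that $f\bmod p$ lies in
$\Omega_p$. Then
$$
\sum_{f\in\Zz^7\cap[-T,T]^7}\Bigl(N(f)-\sum_{p\leq z}\nu_p\Bigr)^2\ll
T^7\Bigl(1+\frac{z^2}{T}\Bigr)\sum_{p\leq z}\nu_p,
$$
with an absolute implied constant.
\end{lemma}

\begin{proof}
Fourier expansion modulo each $p$ gives
$$
N(f)-\sum_{p\leq z}\nu_p=\sum_{\xi}s_{\xi}e(\xi\cdot f),\qquad
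\sum_{\xi}|s_{\xi}|^2\leq\sum_{p\leq z}\nu_p,
$$
where $\xi$ runs over the points of $(\Rr/\Zz)^7$ whose order is a
prime at most $z$. Fix a Schwartz function $V\geq 0$ on $\Rr^7$, with
$V\geq 1$ on $[-1,1]^7$, whose Fourier transform is supported in
$(-1/2,1/2)^7$. We insert the weight $V(f/T)$, extend the sum to
$\Zz^7$ and expand the square. By Poisson summation,
$$
\sum_{f\in\Zz^7}V(f/T)e((\xi-\xi')\cdot f)\ll T^7,
$$
and this sum vanishes unless every coordinate of $\xi'$ is at distance
less than $1/(2T)$ from that of $\xi$. Since
$2|s_{\xi}s_{\xi'}|\leq|s_{\xi}|^2+|s_{\xi'}|^2$, it suffices to show
that each $\xi$ has at most $1+z^2/T$ such neighbors $\xi'$.
\par
As $T\geq z$, there is at most one neighbor of each order. Choose a
non-zero coordinate $\xi_i$. It is at distance at least $1/z$ from $0$,
so $\xi'_i\neq 0$ for every neighbor. The $\xi'_i$ therefore have
distinct prime denominators. They are $z^{-2}$-spaced and lie in an arc
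of length $1/T$, which gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-average}]
For odd $p$, let $\Omega_p^-$ be the set of binary sextics over $\Ff_p$
with non-zero discriminant and split Jacobian. Let $\Omega_p^+$ be its
union with the set of sextics with discriminant zero. Put
$\Omega_2^-=\emptyset$ and $\Omega_2^+=\Ff_2^7$. The corresponding
counting functions satisfy
$$
N^-(f)\leq\pi_{\spl}(J_f,z)\leq N^+(f)\qquad
\text{for } f\in\mathcal{F}(T).
$$
For odd $p$, a curve $X$ of genus two over $\Ff_p$ is represented by
$|GL(2,\Ff_p)|/|\Aut X|$ sextics, and $X$ has the same automorphisms as
its polarized Jacobian. Hence, by Theorem~\ref{th-main}, the densities
of $\Omega_p^{\pm}$ are
$$
\nu_p^{\pm}=\spl(p)+O(p^{-1})=c(p)p^{-1/2}+O(p^{-17/32+\eps}).
$$
\par
The function $c_2(p)-\bar{c}_2$ has mean zero on
$(\Zz/8\Zz)^{\times}$. Moreover $a_{\ell}\ll\ell^{-6}$ and
$\bar{c}_p=1+O(p^{-2})$. Expanding the product which defines $c(p)$, we
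obtain
$$
c(p)=C\sum_{\chi}\alpha_{\chi}\chi(p)+O(p^{-2}).
$$
Here $\chi$ runs over the real primitive characters, the trivial
character has coefficient $1$, and
$\sum_{\chi}|\alpha_{\chi}|\operatorname{cond}(\chi)<+\infty$. We apply
the Siegel--Walfisz theorem~\cite[Cor.~5.29]{ik} to the characters of
conductor at most $(\log z)^{\kappa}$, and bound the others trivially.
This gives
$$
\sum_{p\leq z}\nu_p^{\pm}=C\int_2^z\frac{du}{\sqrt{u}\log u}
+O\Bigl(\frac{\sqrt{z}}{(\log z)^{\kappa}}\Bigr).
$$
Since $|\mathcal{F}(T)|\gg T^7$, the theorem follows from
Lemma~\ref{lm-dual} applied to $N^-$ and $N^+$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-almost-all}]
We may assume that $z_0$ is large in terms of $\eta$. The integral in
Theorem~\ref{th-average} is asymptotic to $2\sqrt{z}/\log z$, and
$\pi_{\spl}(J_f,z)$ increases with $z$. So it suffices to have the
estimate, with $\eta/2$ in place of $\eta$, at the points
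$z_j=(1+\delta)^jz_0\leq 2T^{2/3-\eps}$, where $\delta>0$ is small in
terms of $\eta$. By Chebyshev's inequality and the theorem, with
$\kappa+3$ in place of $\kappa$, this fails for a proportion
$$
\ll\sum_j\Bigl(\frac{1}{(\log z_j)^{\kappa+1}}+
\frac{z_j^{3/2}(\log z_j)^2}{T}\Bigr)
\ll(\log z_0)^{-\kappa}+T^{-\eps}\ll(\log z_0)^{-\kappa}
$$
of the forms $f$.
\end{proof}

\appendix
\section{The local averages}

We prove here the formula used at the end of Section~\ref{sec-sum}.

\begin{proposition}\label{pr-local}
For $\ell\neq p$, the integral of $w_{\ell}$ over $\Zz_{\ell}^2$ is the
number $c_{\ell}(q)$ defined in~\emph{(\ref{eq-cl})}.
\end{proposition}

\begin{proof}
Put $x=1/\ell$. The \emph{energy} of a measure $\nu$ on $\Zz_{\ell}$ is
$\iint|t_1-t_2|_{\ell}\,d\nu(t_1)d\nu(t_2)$. We will often use the fact
that, in a residue class modulo $\ell^i$, the mean distance from any
given point to a uniformly distributed point is $x^i/(1+x)$.
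\par
For $k\geq 1$, the set of $t$ for which $k$ is admissible is a union of
classes modulo $\ell^{2k}$. We call these the \emph{discs of level}
$k$. In both cases below, we will see that
\begin{equation}\label{eq-masses}
\int_{\Zz_{\ell}}H_0=1,\qquad\qquad
\int_BH_k=\frac{x^{3k}}{1-x^2}\quad
\text{for each disc $B$ of level $k$}.
\end{equation}
Let $J_0$ be the energy of $H_0(t)dt$. For a disc $B$ of level
$k=k(B)$, let $x^{2k}J_B$ be the energy of the probability measure on
$B$ proportional to $H_k(t)dt$.
\par
The first part of~(\ref{eq-w}) has integral $J_0$. In the second part,
$t_1$ and $t_2$ lie in the same disc of level $k$, so its integral is
$(1-x^2)^{-1}\sum_Bx^{5k(B)}J_B$. Integrating the third part over $t_2$
first, and then summing by parts, we get
\begin{align*}
\sum_{\beta\geq 0}\frac{x^{2\beta+1}}{1-x^2}\int h_{\beta}
&=\frac{x}{1-x^2}\Bigl(1-\sum_{k\geq 1}(x^{2k-2}-x^{2k})\int H_k\Bigr)\\
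&=\frac{x}{1-x^2}\Bigl(1-\sum_Bx^{5k(B)-2}\Bigr).
\end{align*}
Altogether,
\begin{equation}\label{eq-local}
\int_{\Zz_{\ell}^2}w_{\ell}=J_0+\frac{x}{1-x^2}
-\frac{1}{1-x^2}\sum_Bx^{5k(B)}(\ell-J_B).
\end{equation}
\par
\medskip
(1) \emph{The case of odd $\ell$.} Let $\rho=1+(\frac{q}{\ell})$. There
are $\rho$ classes modulo $\ell$ on which $\ell\mid\Delta_t$, and
$t\mapsto\Delta_t$ maps each of them isometrically onto
$\ell\Zz_{\ell}$. So there are $\rho$ discs of each level. For all
$k\geq 0$ we have
$$
H_k(t)=\frac{x^k}{1-x^2}\,G(\Delta_t/\ell^{2k}),
$$
where $G$ is the bounded function, supported on $\Zz_{\ell}$, such that
$$
G(D)=1+x\Bigl(\frac{D}{\ell}\Bigr)\quad\text{on }\Zz_{\ell}^{\times},
\qquad
G(D)=1-x^2+xG(D/\ell^2)\quad\text{on }\ell\Zz_{\ell}.
$$
Integrating gives $\int G=1-x^3+x^3\int G$, so $\int G=1$. It follows
that $H_0(t)dt$ gives mass $x(1+x\chi_0(t))/(1-x^2)$ to the class of
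$t$ modulo $\ell$. With~(\ref{eq-mean-chi}), this
proves~(\ref{eq-masses}).
\par
Every $J_B$ is equal to the energy $J$ of $G(D)dD$. The restriction of
this measure to $\ell\Zz_{\ell}$ has mass $x$. It is the sum of a
uniform measure and of a copy of $G(D)dD$ of mass $x^3$ on
$\ell^2\Zz_{\ell}$. Its energy therefore exceeds that of the uniform
measure of mass $x$ on $\ell\Zz_{\ell}$ by
$$
\delta=x^6\Bigl(x^2J-\frac{x}{1+x}\Bigr).
$$
Now a probability measure which is uniform on each class modulo $\ell$
has energy $1-s/(1+x)$, where $s$ is the sum of the squares of the
masses of the classes. Computing $s$ for $G$ and for $H_0$, we obtain
$$
J=1-\frac{x+x^3-x^4}{1+x}+\delta,\qquad
J_0=1-\frac{x-x^3-\rho x^4}{(1+x)(1-x^2)^2}+\frac{\rho\delta}{(1-x^2)^2}.
$$
The first equation gives
$$
J=\frac{1-x^3}{(1+x)(1-x^4)},\qquad
\delta=-\frac{x^7(1-x)}{(1+x)(1-x^4)},\qquad
\ell-J=\frac{1-x^5}{x(1+x)(1-x^4)}.
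$$
Substituting in~(\ref{eq-local}), we find
\begin{align*}
\int_{\Zz_{\ell}^2}w_{\ell}&=1+\frac{x^2}{(1+x)(1-x^2)}
+\rho\,x^4\,\frac{(1-x^4)-x^3(1-x)-(1-x^2)}{(1+x)(1-x^2)^2(1-x^4)}\\
&=1+\frac{\ell}{(\ell+1)(\ell^2-1)}+\rho\,a_{\ell}=c_{\ell}(q).
\end{align*}
\par
\medskip
(2) \emph{The case $\ell=2$.} Call a disc of level $k$ odd or even
according to the parity of $\Delta_t/4^k$. Its two \emph{halves} are
its classes modulo $2^{2k+1}$. Writing $t=2s$, so that
$\Delta_t/4=s^2-q$, we find the following discs.
\begin{itemize}
\item If $q\equiv 3\bmod 4$, the only disc is $4\Zz_2$. It is odd, of
level $1$.
\item If $q\equiv 1\bmod 4$, the only disc of level $1$ is $2+4\Zz_2$,
and it is even. Each of its halves contains one disc of level $2$,
given by $s^2\equiv q$ or $q+4\bmod 16$. These two discs are odd if
$q\equiv 5\bmod 8$, and even if $q\equiv 1\bmod 8$.
\item If $q\equiv 1\bmod 8$, then $t\mapsto\Delta_t/64$ maps each disc
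of level $2$ onto $\Zz_2$, multiplying distances by $16$. Hence an even
disc of level $k\geq 2$ contains one odd and one even disc of level
$k+1$, in different halves.
\end{itemize}
An odd disc contains no other disc, and $H_k$ is equal to
$2\cdot 2^{-k}$ and $\frac{2}{3}\cdot 2^{-k}$ on its two halves. On an
even disc, $h_k=2^{-k}$. It follows that
$\int_BH_k=\frac{4}{3}\cdot 8^{-k}$ for every disc. Also
$h_0=\frac{2}{3}$ for odd $t$ and $h_0=1$ for even $t$, so
$\int H_0=\frac{1}{3}+\frac{1}{2}+\frac{1}{6}=1$. This
proves~(\ref{eq-masses}).
\par
The halves of an odd disc have probabilities $\frac{3}{4}$ and
$\frac{1}{4}$, so
$J_B=\frac{3}{8}+\frac{5}{8}\cdot\frac{1}{3}=\frac{7}{12}$. On an even
disc, the probability measure has a uniform part of mass $\frac{3}{4}$
and a part of mass $\frac{1}{8}$ on each of the two discs $B'$, $B''$ of
the next level. Hence
$$
J_B=\frac{15}{16}\cdot\frac{2}{3}+\frac{2}{64}+\frac{J_{B'}+J_{B''}}{256}
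=\frac{21}{32}+\frac{J_{B'}+J_{B''}}{256}.
$$
Iterating, we get $J_B=\frac{119}{180}$ for all even discs of level at
least $2$. Let $J_1$ be the value of $J_B$ for the disc of level $1$.
Separating the pairs $(t_1,t_2)$ according to their parities, we have
$$
J_0=\frac{4}{9}+\frac{1}{27}+
\Bigl(\frac{4}{9}-\frac{1}{36}\Bigr)\frac{1}{3}+\frac{J_1}{144}
=\frac{67}{108}+\frac{J_1}{144}.
$$
So~(\ref{eq-local}) becomes
$$
\int_{\Zz_2^2}w_2=\frac{65}{54}+\frac{7J_1}{144}-S,\qquad
S=\frac{4}{3}\sum_{k(B)\geq 2}32^{-k(B)}(2-J_B).
$$
The list of discs gives the following values.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
q & J_1 & S & 405\cdot 2^{13}\int w_2\\ \hline
3\bmod 4 & 7/12 & 0 & 4087680\\
5\bmod 8 & 1015/1536 & 17/4608 & 4087935\\
1\bmod 8 & 15239/23040 & 257/69120 & 4087937
\end{array}
$$
Since $\bar{c}_2=499/405$ and $499\cdot 2^{13}=4087808$, this agrees
with~(\ref{eq-cl}).
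\end{proof}

\begin{remark}
The two cases were computed separately. Nevertheless, the average of
$c_{\ell}(q)$ over $q\in\Zz_{\ell}^{\times}$ is given by the same
rational function $\bar{c}_{\ell}$ for $\ell=2$ as for odd $\ell$,
which is a useful check on the arithmetic.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ah} J.~D. Achter and E.~W. Howe, \emph{Split abelian surfaces
over finite fields and reductions of genus-2 curves}, Algebra Number
Theory 11 (2017), 39--76.

\bibitem{burgess} D.~A. Burgess, \emph{On character sums and
$L$-series, II}, Proc. London Math. Soc. (3) 13 (1963), 524--536.

\bibitem{chavdarov} N. Chavdarov, \emph{The generic irreducibility of
the numerator of the zeta function in a family of curves with large
monodromy}, Duke Math. J. 87 (1997), 151--180.

\bibitem{dks} C. David, D. Koukoulopoulos and E. Smith, \emph{Sums of
Euler products and statistics of elliptic curves}, Math. Ann. 368
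(2017), 685--752.

\bibitem{dp} C. David and F. Pappalardi, \emph{Average Frobenius
distributions of elliptic curves}, Internat. Math. Res. Notices (1999),
165--183.

\bibitem{fm} \'E. Fouvry and M.~R. Murty, \emph{On the distribution of
supersingular primes}, Canad. J. Math. 48 (1996), 81--104.

\bibitem{frey-kani} G. Frey and E. Kani, \emph{Curves of genus 2
covering elliptic curves and an arithmetical application}, in
Arithmetic algebraic geometry (Texel, 1989), Progr. Math. 89,
Birkh\"auser, 1991, 153--176.

\bibitem{gekeler} E.-U. Gekeler, \emph{Frobenius distributions of
elliptic curves over finite prime fields}, Internat. Math. Res. Notices
(2003), 1999--2018.

\bibitem{hi} K. Hashimoto and T. Ibukiyama, \emph{On class numbers of
positive definite binary quaternion hermitian forms}, J. Fac. Sci.
Univ. Tokyo Sect. IA Math. 27 (1980), 549--601; part II, ibid. 28,
695--699.

\bibitem{ik} H. Iwaniec and E. Kowalski, \emph{Analytic number theory},
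Colloquium Publ. 53, Amer. Math. Soc., 2004.

\bibitem{kani} E. Kani, \emph{The number of curves of genus two with
elliptic differentials}, J. reine angew. Math. 485 (1997), 93--121.

\bibitem{ko} T. Katsura and F. Oort, \emph{Families of supersingular
abelian surfaces}, Compositio Math. 62 (1987), 107--167.

\bibitem{k-frob} E. Kowalski, \emph{The large sieve, monodromy and zeta
functions of curves}, J. reine angew. Math. 601 (2006), 29--69.

\bibitem{k-principle} E. Kowalski, \emph{The principle of the large
sieve}, arXiv preprint, 2006.

\bibitem{ma-yap} Z.~Y. Ma and J.~W. Yap, \emph{On the pointwise
convergence of the number of abelian varieties over $\Ff_p$ with fixed
trace}, with an appendix by J. Achter and J. Gordon, arXiv:2601.20824.

\bibitem{mumford} D. Mumford, \emph{Abelian varieties}, Oxford Univ.
Press, 1970.

\bibitem{schoof} R. Schoof, \emph{Nonsingular plane cubic curves over
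finite fields}, J. Combin. Theory Ser. A 46 (1987), 183--211.

\bibitem{sstt} A.~N. Shankar, A. Shankar, Y. Tang and S. Tayou,
\emph{Exceptional jumps of Picard ranks of reductions of K3 surfaces
over number fields}, Forum Math. Pi 10 (2022), e21.

\bibitem{shankar-tang} A.~N. Shankar and Y. Tang, \emph{Exceptional
splitting of reductions of abelian surfaces}, Duke Math. J. 169 (2020),
397--434.

\bibitem{wang} T. Wang, \emph{Distribution of primes of split
reductions for abelian surfaces}, arXiv:2205.15199.

\bibitem{waterhouse} W.~C. Waterhouse, \emph{Abelian varieties over
finite fields}, Ann. Sci. \'Ecole Norm. Sup. (4) 2 (1969), 521--560.

\bibitem{wm} W.~C. Waterhouse and J.~S. Milne, \emph{Abelian varieties
over finite fields}, Proc. Sympos. Pure Math. 20, Amer. Math. Soc.,
1971, 53--64.

\end{thebibliography}

\end{document}
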